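\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}(2,\R)}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\psh}{\mathfrak{psh}}
\newcommand{\aff}{\mathfrak{aff}(\R)\oplus\R}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
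\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Isometries of 3-dimensional metric Lie groups]
{Isometries of 3-dimensional metric Lie groups through the cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaib, Ferreira and Zeghib classified the left-invariant Riemannian and
Lorentzian metrics on simply connected three-dimensional Lie groups whose
isometry group has dimension four or six. We give a short, self-contained proof
of their theorem. When the Lie bracket is written as an endomorphism applied to
the cross product, an extra Killing field solves one commutator equation, and
its completeness is decided by vector fields on the real line. The proof uses
neither the structure of four-dimensional Lie algebras nor any earlier
classification of metrics or of complete metrics.
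\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A Lie group with a left-invariant metric is homogeneous by construction, and one
would like to know when it is more symmetric than that. For Lorentzian metrics
the answer is not determined by the local geometry. A Killing field may be
incomplete, and then it contributes nothing to the isometry group.

In dimension three, the subject starts with Milnor \cite{Mi}. The isometry groups
of Riemannian metrics were found by Shin \cite{Sh} and by Ha and Lee \cite{HL} for
unimodular groups, and by Cosgaya and Reggiani \cite{CR} for the others. Boucetta
and Chakkar \cite{BC} treated Lorentzian metrics on unimodular groups. The local
theory of Lorentzian metrics with four Killing fields is surveyed in \cite{Ch},
and homogeneous Lorentzian 3-manifolds are studied globally in \cite{ABZ}.

The dimension of the isometry group was determined in all cases by Chaib, Ferreira
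and Zeghib \cite{CFZ}. Their proof goes through the possible four-dimensional
isometry algebras according to their derived subalgebras, and then decides in each
case whether the given group acts transitively. It draws on \cite{ABZ} for plane
waves and for the exclusion of dimension five, on tables of normal forms of
metrics, and on completeness theorems such as those of \cite{BM,CFZ2,CF}. The
purpose of this article is to prove the same theorem without these ingredients.

\subsection{Bianchi classification}

We name the Lie algebras as in \cite{CFZ} and use the bases of
Table~\ref{T:LA}. Three members of the families have names of their own:
$\h(-1)=\mathfrak{sol}$, $\h(0)=\aff$ and $\mathfrak e(0)=\mathfrak{euc}(2)$.
Metrics are written in the dual basis, with
$2e^ie^j=e^i\otimes e^j+e^j\otimes e^i$. Two metrics are \emph{equivalent} if they
differ by an automorphism and a nonzero factor.

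\begin{table}[H]\small
\begin{tabular}{ll}\toprule
$\g$ & Nonzero brackets\\ \midrule
$\R^3$ & none\\
$\so(3)$ & $[e_1,e_2]=e_3,\ [e_2,e_3]=e_1,\ [e_3,e_1]=e_2$\\
$\sll$ & $[e_1,e_2]=e_2,\ [e_1,e_3]=-e_3,\ [e_2,e_3]=e_1$\\
$\heis$ & $[e_1,e_2]=e_3$\\
$\psh$ & $[e_1,e_2]=e_2,\ [e_1,e_3]=e_2+e_3$\\
$\h(\lambda)$, $|\lambda|\le1$ & $[e_1,e_2]=e_2,\ [e_1,e_3]=\lambda e_3$\\
$\mathfrak e(\mu)$, $\mu\ge0$ & $[e_1,e_2]=\mu e_2+e_3,\ [e_1,e_3]=\mu e_3-e_2$\\
\bottomrule
\end{tabular}\smallskip
\caption{The three-dimensional Lie algebras.}\label{T:LA}
\end{table}

\subsection{Strategy and methods}

Throughout, $G$ is a connected, simply connected 3-dimensional Lie group with Lie
algebra $\g$, and $g$ is a left-invariant metric of signature $(+,+,+)$ or
$(+,+,-)$. We write $L$ for the isometry group, $\LL$ for its Lie algebra (the
\emph{Killing algebra}), and $\I\subset\LL$ for the isotropy subalgebra at the
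identity $e$.

The unknown in our proof is the endomorphism $\Lambda$ of $\g$ defined by
$[x,y]=\Lambda(x\times y)$. It was introduced by Milnor \cite{Mi} and carried over
to Lorentzian signature by Rahmani \cite{Ra}; see also \cite{EM} for the
non-unimodular case. If $\I$ is the line spanned by $A\colon x\mapsto a\times x$,
the Jacobi identity says that $[A,\Lambda]$ vanishes on $a^\perp$. This equation
can be solved at sight, for all Lie algebras, both signatures and all types of
isotropy together (Section~\ref{S:line}). If $\dim\I\ge2$, the same identity shows
that every geodesic is an orbit of a one-parameter group of isometries, and a
one-line formula for the curvature identifies the metrics
(Section~\ref{S:forms}). The tables then come from choosing bases
(Section~\ref{S:normal}).

\subsection{Infinitesimal vs.\ global isometries}

A solution of the commutator equation need not come from global isometries. As
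observed in \cite[Sec.~7]{CFZ}, the obstruction can be seen on the
one-dimensional quotient of the candidate isometry group by $G$. We compute the
vector fields induced on this quotient. They are complete exactly when they grow
at most linearly, which gives one necessary and sufficient condition for all
cases (Lemma~\ref{L:int}). The principle behind this is familiar from matched
pairs of Lie groups and dressing actions \cite{Ma,LW}.

\subsection{Main results}

Recall that a \emph{space form} is a simply connected, geodesically complete
manifold of constant sectional curvature.

\begin{theorem}[Chaib--Ferreira--Zeghib \cite{CFZ}]\label{T:main}
The dimension of $L$ is $3$, $4$ or $6$. It is $6$ if and only if $(G,g)$ is a
space form, and this happens if and only if $g$ is equivalent to a metric of
Table~\ref{T:six}. It is $4$ if and only if $g$ is equivalent to a metric of
Table~\ref{T:four}. The sign of the curvature, the type of the isotropy, the
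algebra $[\LL,\LL]$, and whether $\g$ is an ideal of $\LL$, are as shown there.
\end{theorem}

These are Tables 2 and 3 of \cite{CFZ}, with the rows regrouped into the four
families that the proof produces. In them, $\varepsilon=\pm1$.

\begin{table}[H]\small
\begin{tabular}{cllc}\toprule
Family & $\g$ & Metric & Curvature\\ \midrule
F1 & $\so(3)$ & $(e^1)^2+(e^2)^2+(e^3)^2$ & $+$\\
   & $\sll$ & $(e^1)^2+2e^2e^3$ & $-$\\ \midrule
F2 & $\aff$ & $(e^1)^2+2e^2e^3-(e^3)^2$ & $-$\\ \midrule
F3 & $\R^3$, $\mathfrak{euc}(2)$ & $\varepsilon(e^1)^2+(e^2)^2+(e^3)^2$ & $0$\\
   & $\mathfrak{sol}$ & $(e^1)^2+2e^2e^3$ & $0$\\
   & $\h(1)$; $\mathfrak e(\mu)$, $\mu>0$ & $(e^1)^2+(e^2)^2+(e^3)^2$ & $-$\\ \midrule
F4 & $\heis$ & $(e^1)^2+2e^2e^3$ & $0$\\ \bottomrule
\end{tabular}\smallskip
\caption{The metrics with $\dim L=6$.}\label{T:six}
\end{table}

\begin{table}[H]\footnotesize
\setlength{\tabcolsep}{4pt}
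\begin{tabular}{clllcc}\toprule
Family & $\g$ & Metric & Isotropy & $[\LL,\LL]$ & $\g$ ideal\\ \midrule
F1 & $\so(3)$ & $(e^1)^2+(e^2)^2+\alpha(e^3)^2$, $\alpha\ne0,1$
   & elliptic & $\so(3)$ & yes\\
   & $\sll$ & $(e^1)^2+2e^2e^3+\alpha(e^2-e^3)^2$, $\alpha\ne0,\frac12$
   & elliptic & $\sll$ & yes\\
   & & $(e^1)^2+2\alpha\, e^2e^3$, $\alpha\ne0,1$ & hyperbolic & $\sll$ & yes\\
   & & $(e^1)^2+2e^2e^3+\varepsilon(e^2)^2$ & nilpotent & $\sll$ & yes\\ \midrule
F2 & $\heis$ & $(e^1)^2+(e^2)^2+\varepsilon(e^3)^2$ & elliptic & $\heis$ & yes\\
   & & $(e^1)^2-(e^2)^2+(e^3)^2$ & hyperbolic & $\heis$ & yes\\
   & $\aff$ & $(e^1)^2+(e^2)^2+\varepsilon(e^3)^2$ & elliptic & $\sll$ & no\\
   & & $(e^1)^2+(e^2)^2+2e^2e^3+\alpha(e^3)^2$, $\alpha\notin[0,1]$
   & elliptic & $\sll$ & no\\
   & & $(e^1)^2-(e^2)^2+2e^2e^3+\alpha(e^3)^2$, $-1<\alpha<0$
   & elliptic & $\sll$ & no\\ \midrule
F3 & $\h(1)$; $\mathfrak e(\mu)$, $\mu>0$ & $-(e^1)^2+(e^2)^2+(e^3)^2$
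   & elliptic & $\R^2$ & yes\\
   & $\h(1)$ & $(e^1)^2+(e^2)^2-(e^3)^2$ & hyperbolic & $\R^2$ & yes\\
   & $\h(\lambda)$, $|\lambda|<1$ & $(e^1)^2+2e^2e^3$
   & hyperbolic & $\R^2$ & yes\\ \midrule
F4 & $\h(1)$, $\psh$ & $(e^3)^2+2e^1e^2$ & nilpotent & $\R^2$ & yes\\
   & $\aff$ & $(e^3)^2+2e^1e^2$ & nilpotent & $\R^2$ & no\\
   & $\h(\lambda)$, $0<|\lambda|<1$ & $(e^3)^2+2e^1e^2$
   & nilpotent & $\heis$ & no\\
   & $\h(\lambda)$, $-1\le\lambda<1$ & $(e^2)^2+2e^1e^3$
   & nilpotent & $\heis$ & no\\ \bottomrule
\end{tabular}\smallskip
\caption{The metrics with $\dim L=4$.}\label{T:four}
\end{table}

\section{Preliminaries}

Apart from elementary Lie theory, we use three classical facts.
\begin{enumerate}
\item[(E1)] $L$ is a Lie group acting smoothly on $G$, and an isometry is
determined by its value and its differential at one point
\cite[Ch.~3 and 9]{ON}.
\item[(E2)] In a space form, every linear isometry of a tangent space is the
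differential of an isometry \cite[Ch.~8]{ON}.
\item[(E3)] Let $X\mapsto\xi_X$ be an anti-homomorphism from a finite-dimensional
Lie algebra to the vector fields of a manifold, with every $\xi_X$ complete. Then
the corresponding simply connected group acts on the manifold, on the left, and
$\exp(tX)$ is the flow of $\xi_X$ \cite{Pa}.
\end{enumerate}
We regard $G$ as the subgroup of left translations, so that $\LL=\g\oplus\I$ as a
vector space. By (E1), the isotropy representation identifies $\I$ with a
subalgebra of $\so(\g)$. For $A\in\I$ and $x\in\g$, the $\g$-component of $[A,x]$
is then $Ax$.

\subsection{The cross product}

Put $\ip{\,}{}=g_e$ if $g$ is Riemannian and $\ip{\,}{}=-g_e$ if $g$ is
Lorentzian. The change of sign affects neither the isometries nor the connection.
It makes the determinant of the scalar product positive, so that Euclidean vector
algebra holds in both cases. Thus, if $\det$ is taken in a fixed orthonormal basis
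and $\ip{x\times y}{z}=\det(x,y,z)$, then
\begin{equation}\label{E:triple}
x\times(y\times z)=\ip xz\,y-\ip xy\,z .
\end{equation}
We write $S^*$ for the adjoint of an endomorphism $S$, and $\sigma(S)$ for the
second elementary symmetric function of its eigenvalues. A scalar also denotes the
corresponding multiple of the identity, and $w\otimes a$ is the map
$x\mapsto\ip ax\,w$. A \emph{null} vector is a nonzero vector of norm zero. We have
\begin{align}
Sx\times y+x\times Sy&=(\tr S-S^*)(x\times y),\label{E:one}\\
Sx\times Sy&=\bigl(\sigma(S)-S^*(\tr S-S^*)\bigr)(x\times y).\label{E:two}
\end{align}
The first identity is the derivative of
$\det(e^{tS}x,e^{tS}y,e^{tS}z)=e^{t\tr S}\det(x,y,z)$. For invertible $S$, the
second follows from $S^*(Sx\times Sy)=(\det S)\,x\times y$ and the
Cayley--Hamilton theorem; it holds for all $S$ by continuity.

Set $A_ax=a\times x$. The map $a\mapsto A_a$ is a linear isomorphism
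$\g\to\so(\g)$, and $[A_a,A_b]=A_{a\times b}$. \emph{Whenever a vector $a\neq0$ is
under discussion, $A$ stands for $A_a$.} It has kernel $\R a$ and image $a^\perp$,
and
\[
A^2=a\otimes a-\ip aa .
\]
We call $A$ \emph{elliptic}, \emph{hyperbolic} or \emph{nilpotent} according as
$\ip aa$ is positive, negative or zero. In the last two cases its eigenvalues are
real. It is elliptic exactly when $g$ is positive definite on $a^\perp$.

\begin{lemma}\label{L:comm}
The endomorphisms commuting with $A$ are those of the form $p+sA+q\,a\otimes a$.
The symmetric ones are those with $s=0$.
\end{lemma}

\begin{proof}
The maps $1$, $A$, $a\otimes a$ are independent and span the same space as $1$,
$A$, $A^2$. So the minimal polynomial of $A$ has degree $3$, and the commutant of
$A$ consists of the polynomials in $A$.
\end{proof}

\subsection{Bracket, connection and curvature}

Define endomorphisms $\Lambda$ and $M$ of $\g$ by
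\[
[x,y]=\Lambda(x\times y),\qquad \nabla_xy=Mx\times y,
\]
where $\nabla$ is the Levi-Civita connection on left-invariant fields. Since
$\nabla$ has no torsion, \eqref{E:one} gives
\begin{equation}\label{E:LM}
\Lambda=\tr M-M^*,\qquad M=\tfrac12\tr\Lambda-\Lambda^*.
\end{equation}
The image of $\Lambda$ is $[\g,\g]$. Let $A_k$ be the common skew-symmetric part of
$\Lambda$ and $M$. Then $\tr\ad_x=\tr(\Lambda A_x)=-2\ip kx$. Hence $\g$ is
unimodular exactly when $k=0$, and in all cases
\begin{equation}\label{E:k}
k\perp[\g,\g],\quad\text{that is,}\quad\Lambda^*k=0.
\end{equation}

The curvature $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ is the cross product with
$Mx\times My-M[x,y]$. By \eqref{E:two} and \eqref{E:LM}, this vector equals
$\cR(x\times y)$, where
\begin{equation}\label{E:curv}
\cR=\sigma(M)-(M+M^*)\Lambda .
\end{equation}
Since $\ip{R(x,y)z}{u}=\ip{\cR(x\times y)}{z\times u}$, the operator $\cR$ is
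symmetric, and $g$ has constant curvature if and only if $\cR$ is a scalar. The
curvature of $g$ is then $-\cR$ in the Riemannian case and $\cR$ in the Lorentzian
case.

Finally, a curve is a geodesic when its velocity $x(t)$, left translated to $\g$,
satisfies
\begin{equation}\label{E:geo}
\dot x=x\times Mx .
\end{equation}
The metric is complete if and only if all solutions of \eqref{E:geo} are defined on
$\R$. Along a solution, $\ip xx$ is constant; in particular Riemannian metrics are
complete.

\subsection{The bracket of the Killing algebra}

The next lemma is a three-dimensional form of the classical equivariance of an
invariant connection, cf.\ \cite{No}.

\begin{lemma}\label{L:jac}
For $A\in\so(\g)$ and an endomorphism $\Phi$ of $\g$, the identity
\begin{equation}\label{E:jac}
A[x,y]-[Ax,y]-[x,Ay]=\Phi x\times y+x\times\Phi y\qquad(x,y\in\g)
\end{equation}
holds if and only if $\Phi=[A,M]=-[A,\Lambda]^*$. In particular, $A$ is a
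derivation if and only if it commutes with $\Lambda$. Moreover, in $\LL$,
\begin{equation}\label{E:br}
[A,x]=Ax+A_{[A,M]x}\qquad(A\in\I,\ x\in\g).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:one}, the identity reads $[A,\Lambda]=\tr\Phi-\Phi^*$. A commutator is
traceless, so this is equivalent to $\Phi=-[A,\Lambda]^*$, which equals $[A,M]$ by
\eqref{E:LM}. For $A\in\I$, define $\Phi$ by $[A,x]=Ax+A_{\Phi x}$. Then
\eqref{E:jac} is the $\g$-component of the Jacobi identity for $A,x,y$.
\end{proof}

\section{One extra isometry}\label{S:line}

\begin{definition}
A nonzero vector $a\in\g$ is an \emph{axis} if $A\in\I$ and $\g\oplus\R A$ is a
subalgebra of $\LL$.
\end{definition}

If $\dim L=4$ there is an axis, and if there is an axis then $\dim L\ge4$. We first
settle the global question. Extensions of the kind that appears in the lemma are
studied in \cite{AM}.

\begin{lemma}\label{L:int}
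Let $a\ne0$ and $v\in\g$. Suppose that
\begin{equation}\label{E:H}
[A,x]=Ax-\ip vx\,A
\end{equation}
extends the bracket of $\g$ to a Lie bracket on $\HH=\g\oplus\R A$. Then $a$ is an
axis if and only if $A$ is elliptic or $Av=0$.
\end{lemma}

\begin{proof}
The Jacobi identity of $\HH$ gives \eqref{E:jac} with $\Phi=-a\otimes v$. So if
$A\in\I$, then \eqref{E:br} coincides with \eqref{E:H}, and $\HH$ is a subalgebra of
$\LL$. We therefore have to decide when $A\in\I$.

Let $\ell\colon\HH\to\R$ be the coefficient of $A$. For $X\in\HH$ put
\[
f_X(t)=\ell(e^{-t\ad A}X),\qquad \xi_X=f_X\,\partial_t .
\]
Then $f_A=1$, and for $x\in\g$ we have $f_x(0)=0$ and
\begin{equation}\label{E:f}
f_x'(t)=\ip{e^{tA}v}{x}.
\end{equation}
If $A$ is elliptic or $Av=0$, every $f_X'$ is bounded, so every $\xi_X$ is complete.
Otherwise some $f_x$ is a polynomial of degree at least two or contains a real
exponential. Then $|f_x(t)|\ge ct^2$, with $c>0$, near one end of $\R$, and $\xi_x$
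is incomplete. It remains to show that $A\in\I$ if and only if all the $\xi_X$ are
complete.

Suppose that $A\in\I$. Let $H\subset L$ be the connected subgroup with Lie algebra
$\HH$, and let $J$ be the stabilizer of $e$ in $H$. Since $G\subset H$ acts simply
transitively, multiplication $J\times G\to H$ is a diffeomorphism. Hence $J$ is
connected, $J=\exp(\R A)$, and $t\mapsto\exp(tA)G$ is a covering $\R\to H/G$. The
identity $\exp(\tau X)\exp(tA)=\exp(tA)\exp(\tau e^{-t\ad A}X)$ shows that $\xi_X$
is the lift of the field induced by $X$ on $H/G$. So $\xi_X$ is complete.

Conversely, suppose that all the $\xi_X$ are complete. Since $\g=\ker\ell$ is a
subalgebra,
\[
\ell([X,Y])=\ell(X)\,\ell([A,Y])-\ell(Y)\,\ell([A,X]).
\]
Applied to $e^{-t\ad A}X$ and $e^{-t\ad A}Y$, this gives
$f_{[X,Y]}=f_Yf_X'-f_Xf_Y'$, that is, $\xi_{[X,Y]}=-[\xi_X,\xi_Y]$. By (E3), the
simply connected group $H$ with Lie algebra $\HH$ acts on $\R$, and $J=\exp(\R A)$
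acts simply transitively, by translations. If $G'$ is the stabilizer of $0$,
multiplication $J\times G'\to H$ is therefore a diffeomorphism. So $G'$ is
connected and simply connected. Its Lie algebra is $\g$, hence $G'=G$, and $G$ acts
simply transitively on $H/J$. As $J$ acts on $\HH/\R A=\g$ by the isometries
$e^{tA}$, the scalar product $g_e$ extends to an $H$-invariant metric on $H/J=G$.
This metric is left-invariant, so it is $g$. Thus $A\in\I$.
\end{proof}

\begin{proposition}\label{P:axis}
If $a$ is an axis, there are $p,s\in\R$ and $w\in\g$ such that
\begin{equation}\label{E:Lam}
\Lambda=p+sA+w\otimes a .
\end{equation}
Conversely, if \eqref{E:Lam} holds with $a\neq0$, then $a$ is an axis if and only
if one of the following holds:
\begin{enumerate}
\item[(a)] $w\in\R a$;
\item[(b)] $p=s=0$ and $\ip aa>0$;
\item[(c)] $p=0$ and $\ip aa=\ip aw=0$.
\end{enumerate}
The bracket of $\HH=\g\oplus\R A$ is then \eqref{E:H} with $v=a\times w$. In
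particular, $\g$ is an ideal of $\HH$ exactly in case {\rm(a)}.
\end{proposition}

\begin{proof}
Let $a$ be an axis. By \eqref{E:br}, $[A,M]=-a\otimes v$ for some $v$, that is,
$[A,\Lambda]=v\otimes a$. Taking traces gives $v\perp a$, so $v=Aw$ for some $w$.
Since $[A,w\otimes a]=Aw\otimes a$, the map $\Lambda-w\otimes a$ commutes with $A$.
Lemma~\ref{L:comm} gives \eqref{E:Lam}, after a multiple of $a$ is added to $w$.

Now assume \eqref{E:Lam} and put $v=Aw$, so that $[A,M]=-a\otimes v$. If $A\in\I$,
the bracket \eqref{E:br} is \eqref{E:H}. Consider the Jacobi identity of
\eqref{E:H} for $A,x,y$. Its $\g$-component holds by Lemma~\ref{L:jac}. Its
$A$-component is $\ip{v}{[x,y]}=0$, that is, $\Lambda^*v=pv-sAv=0$. By
Lemma~\ref{L:int}, $a$ is therefore an axis if and only if
\[
pv=sAv,\qquad\text{and}\qquad A\text{ is elliptic or }Av=0 .
\]
This is true if $v=0$, which is case (a). Let $v\ne0$, so that $a$ and $w$ are
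independent. If $A$ is elliptic, then $v$ and $Av$ are independent, and the
condition is (b). If it is not, the condition is that $p=0$ and that
$Av=\ip aw\,a-\ip aa\,w$ vanishes, which is (c).
\end{proof}

\begin{corollary}\label{C:fam}
There is an axis if and only if $\Lambda$ has one of the following forms for some
$a\neq0$, and $a$ is then an axis.
\begin{enumerate}
\item[(F1)] $\Lambda=p+q\,a\otimes a$, and $\Lambda$ is invertible.
\item[(F2)] $\Lambda=w\otimes a\neq0$, with $a$ not null, and either $w\in\R a$ or
$\ip aa>0$.
\item[(F3)] $\Lambda=qA^2+sA$, with $a$ not null.
\item[(F4)] $\Lambda=sA+w\otimes a$, with $a$ null and $w\perp a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each form falls under (a), (b) or (c). Conversely, (c) is F4, and (b) gives F2 or
$\Lambda=0$. In case (a), write $w=qa$. If $\Lambda a=0$, then $p=-q\ip aa$, so
$\Lambda=qA^2+sA$ belongs to F3 or F4. If $\Lambda a\ne0$, then
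$\Lambda^*a=\Lambda a\neq0$, and \eqref{E:k} with $k=sa$ forces $s=0$. We get F1 if
$p\ne0$ and F2 if $p=0$.
\end{proof}

\section{Isotropy of dimension at least two}\label{S:forms}

The next proposition also follows from \cite{ABZ}, where constant curvature is
obtained in much the same way. For completeness of the metric we use homogeneous
geodesics, in the spirit of \cite{KV}.

\begin{proposition}\label{P:big}
If $\dim\I\ge2$, then $(G,g)$ is a space form. If $(G,g)$ is a space form, then
$\dim\I=3$.
\end{proposition}

\begin{proof}
The second statement is (E2). For the first, let $W=\{a\in\g: A_a\in\I\}$. The
operator $\cR$ is symmetric and commutes with $\I$. By Lemma~\ref{L:comm}, it is a
combination of $1$ and $a\otimes a$ for every nonzero $a\in W$. Two independent
choices of $a$ show that $\cR$ is a scalar.

We claim that $(M-r)\g\subset W$ for some $r\in\R$. This is trivial if $W=\g$.
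Otherwise $W=a^\perp$, where $a$ is the cross product of a basis of $W$, and
$a\in W$ because $\I$ is a subalgebra. Now $A\g=W$, and $[A,M]\g\subset W$ by
\eqref{E:br}. Hence $MW=MA\g\subset W$, and we take for $r$ the eigenvalue of $M$ on
$\g/W$.

Given $x\in\g$, let $X$ be the complete Killing field generated by
$x-A_{(M-r)x}\in\LL$. The field generated by $x$ is right-invariant, so it commutes
with left-invariant fields, and its covariant derivative at $e$ is
$y\mapsto\nabla_xy=Mx\times y$. The field generated by $B\in\I$ vanishes at $e$,
with covariant derivative $B$. Therefore $X_e=x$ and $\nabla_yX=r\,x\times y$ at
$e$. So $\nabla_XX$ vanishes at $e$, and hence along the orbit of $e$, since the
flow of $X$ preserves it. This orbit is a complete geodesic with initial velocity
$x$. By homogeneity, $g$ is complete.
\end{proof}

Left-invariant Lorentzian metrics of nonzero constant curvature are studied in all
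dimensions by Boucetta \cite{Bo}, who also proves incompleteness by the Riccati
equation below. In dimension three, everything follows from \eqref{E:curv}.

\begin{proposition}\label{P:forms}
$(G,g)$ is a space form if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\Lambda=p$ is a nonzero scalar;
\item[(ii)] $\Lambda=qA^2+sA$ for some $a\ne0$, and either $s=0$ or $g$ is
Riemannian;
\item[(iii)] $\Lambda=w\otimes a$, with $w$ null and $\ip aa>0$.
\end{enumerate}
In these cases, $\cR$ equals $-p^2/4$, $s^2\ip aa$ and $-\ip aw^2/4$ respectively.
\end{proposition}

\begin{proof}
By \eqref{E:curv}, the curvature is constant if and only if $(M+M^*)\Lambda$ is a
scalar. If $\Lambda$ is singular, this scalar must be $0$, and then
$\cR=\sigma(M)$.

\smallskip
\emph{$\Lambda$ invertible.} By \eqref{E:k}, $\Lambda$ is symmetric, so
$(M+M^*)\Lambda=(\tr\Lambda-2\Lambda)\Lambda$. Suppose that this is a scalar and
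$\Lambda$ is not. Then the minimal polynomial of $\Lambda$ is quadratic, and its
roots $p,p'$ have sum $\frac12\tr\Lambda$. We may take the eigenvalues of $\Lambda$
to be $p,p,p'$, and then $p'=0$, a contradiction. If $\Lambda=p$, then $M=p/2$,
$\cR=-p^2/4$, and \eqref{E:geo} is $\dot x=0$.

\smallskip
\emph{$\Lambda$ of rank $2$ or $0$.} Let $\Lambda$ have image $a^\perp$ and let the
curvature be constant. The symmetric map $M+M^*$ vanishes on $a^\perp$, so it is a
multiple of $a\otimes a$. Also $k\in\R a$ by \eqref{E:k}. Thus
\[
M=-q\,a\otimes a+sA,\qquad\text{equivalently}\qquad\Lambda=qA^2+sA .
\]
Conversely, let $\Lambda$ have this form, with any rank. Then $(M+M^*)\Lambda=0$
and $\cR=\sigma(M)=s^2\ip aa$. With $y=\ip ax$, equation \eqref{E:geo} gives
\[
\dot x=qy\,Ax+s\,x\times Ax,\qquad \dot y=s\bigl(\ip aa\ip xx-y^2\bigr).
\]
If $s=0$, then $y$ is constant and $x$ solves a linear equation, so $g$ is complete.
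If $s\ne0$ and $g$ is Lorentzian, start from a null vector with $y\ne0$. Then
$\dot y=-sy^2$, so $g$ is incomplete.

\smallskip
\emph{$\Lambda=w\otimes a$ of rank $1$.} Here $M=\frac12\ip aw-a\otimes w$ and
$(M+M^*)w=-\ip ww\,a$. So the curvature is constant exactly when $w$ is null, and
then $\cR=\sigma(M)=-\ip aw^2/4$. If $\ip aa>0$, the equation
$\dot x=\ip wx\,Ax$ preserves $\ip xx$ and $\ip ax$. Their common level sets are
compact, so $g$ is complete. Conversely, suppose that $(G,g)$ is a space form. Then
$A\in\I$ by (E2), and $[A,M]=-a\otimes Aw$, so $a$ is an axis by \eqref{E:br}.
Orthogonal null vectors are proportional, so Proposition~\ref{P:axis} leaves only
$\ip aa>0$ or $w\in\R a$. The first case is (iii). In the second, $a$ is null and
$\Lambda=qA^2$, which is (ii).
\end{proof}

Each of (i)--(iii) belongs to one of the families of Corollary~\ref{C:fam}.
Together with Proposition~\ref{P:big}, this proves the following.

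\begin{corollary}\label{C:dim}
We have $\dim L\ge4$ if and only if $\Lambda$ belongs to one of the families
{\rm F1--F4}. In that case, either $(G,g)$ is a space form and $\dim L=6$, or
$\LL=\HH=\g\oplus\R A$.
\end{corollary}

\section{Normal forms}\label{S:normal}

We describe each family in terms of $\g$ and $g$, choose a basis, and compute
\[
[\HH,\HH]=[\g,\g]+\{Ax-\ip vx A: x\in\g\}.
\]

\subsection{Family F1: $\g$ simple}

Here $\g$ is perfect, so it is $\so(3)$ or $\sll$; let $\kappa$ be its Killing form.
Since $A$ commutes with $\Lambda$, it is a derivation and is skew-symmetric for
$\kappa$. By Lemma~\ref{L:comm}, $\kappa$ is a combination of $g$ and
$\ip a\cdot^2$. As $\kappa$ is nondegenerate, $g$ is proportional to
\[
\kappa+c\,\kappa(b,\cdot)^2
\]
for some $c\in\R$ and $b\ne0$. Conversely, for such a metric on a simple algebra,
$\ad_b$ is a nonzero skew-symmetric derivation. We may take $A=\ad_b$, and
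$\Lambda$, which is symmetric by \eqref{E:k}, belongs to F1 by
Lemmas~\ref{L:jac} and~\ref{L:comm}. The map $\Lambda$ is a scalar exactly when
every $\ad_x=\Lambda A_x$ is skew-symmetric, that is, when $c=0$. Since $\g$ is a
perfect ideal of $\HH$, we have $[\HH,\HH]=\g$.

Up to automorphism, $\so(3)$ has one line $\R b$, and we take $\kappa(b,\cdot)=e^3$.
On $\sll$ we have $\kappa=2\bigl((e^1)^2+2e^2e^3\bigr)$, and there are three lines.
We take $\kappa(b,\cdot)=e^2-e^3$, $e^1$ or $e^2$, for which $\ad_b$ is elliptic,
hyperbolic or nilpotent. In the last case, the automorphisms $\diag(1,t,t^{-1})$
multiply $c$ by any positive number. The nondegenerate forms so obtained are, up to
scale, the rows F1 of Table~\ref{T:six} if $c=0$ and of Table~\ref{T:four} if
$c\neq0$.

\subsection{Family F2: non-null center}

The map $\Lambda$ has rank one exactly when $\g$ is $\heis$ or $\aff$. If
$\Lambda=w\otimes a$, then $[\g,\g]=\R w$ and the center is $\R a$. So F2 consists
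of the metrics on $\heis$ with non-null center, and of the metrics on $\aff$ that
are positive definite on the orthogonal complement of the center.

On $\heis$, take an orthonormal basis $e_1,e_2$ of $a^\perp$ and put
$e_3=[e_1,e_2]$. The automorphisms $\diag(t,t,t^2)$, combined with scaling, reduce
$g(e_3,e_3)$ to $\pm1$. This gives the three metrics on $\heis$ in
Table~\ref{T:four}. Here $v=0$ and $[\HH,\HH]=\R a+a^\perp=\g$.

On $\aff$, take $e_2\in\R w$ and $e_3\in\R a$. They span a nondegenerate plane, and
we choose $e_1$ orthogonal to it with $[e_1,e_2]=e_2$. After scaling,
\[
g=(e^1)^2+\beta(e^2)^2+2\gamma\,e^2e^3+\alpha(e^3)^2,
\]
and positivity on $e_3^\perp$ means that $\alpha\ne0$ and $\beta>\gamma^2/\alpha$.
Rescaling $e_2$ and $e_3$ brings $(\beta,\gamma,\alpha)$ to one of
\[
(1,0,\pm1),\qquad (1,1,\alpha),\ \alpha\notin[0,1],\qquad
(-1,1,\alpha),\ -1<\alpha<0,\qquad (0,1,-1).
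\]
Only for the last one is $w$ null. Here $v\ne0$, and $e^{tA}v$ describes a circle in
$a^\perp$. By \eqref{E:f}, $X\mapsto\xi_X$ maps $\HH$ onto
$\spann\{1,\cos\omega t,\sin\omega t\}\,\partial_t\cong\sll$, where
$\omega^2=\ip aa$. By Levi's theorem, $\HH\cong\sll\oplus\R$, so
$[\HH,\HH]\cong\sll$.

\subsection{Family F3: a nondegenerate abelian ideal}

Put $\uu=a^\perp$. Since $\uu\times\uu=\R a$, the plane $\uu$ is an abelian ideal if
and only if $\Lambda a=0$ and $\Lambda\g\subset\uu$. This is so in F3, where
\[
D=\ad_a|_\uu=\Lambda A|_\uu=-\ip aa\,(s+qA)|_\uu .
\]
As $D$ determines the bracket, F3 consists of the orthogonal sums $\R a\oplus\uu$
in which $\uu$ is an abelian ideal and $D$ is any sum of a scalar and a
skew-symmetric map. We have $s=0$ exactly when $\g$ is unimodular. Also $v=0$, and
$[\HH,\HH]=\uu\cong\R^2$.

Choose $e_1\in\R a$ so as to normalize $\ad_{e_1}|_\uu$, scale $g$ so that
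$g(e_1,e_1)=\pm1$, and then take a basis of $\uu$ as follows.
\begin{itemize}
\item If $\uu$ is definite, $A$ is elliptic and $D$ acts as a complex scalar. An
orthonormal basis gives $\R^3$, $\h(1)$ or $\mathfrak e(\mu)$, $\mu\ge0$, with
$g=\pm(e^1)^2+(e^2)^2+(e^3)^2$.
\item If $\uu$ is indefinite, $A$ is hyperbolic and $D$ is an arbitrary diagonal map
in a null basis. This gives $\R^3$ or $\h(\lambda)$, $|\lambda|\le1$, with
$g=(e^1)^2+2e^2e^3$. On $\R^3$ and $\h(1)$, where $D$ is a scalar, this metric is
equivalent to $(e^1)^2+(e^2)^2-(e^3)^2$.
\end{itemize}

\subsection{Family F4: a degenerate abelian ideal}

Now $a$ is null and lies in $\uu=a^\perp$. The maps $sA+w\otimes a$, $w\in\uu$, are
strictly triangular for the flag $\R a\subset\uu\subset\g$. Counting dimensions,
they are all the strictly triangular maps. Since $\g\times a=\uu$, the family F4
therefore consists of the metrics for which $\uu$ is an abelian ideal and its null
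line $\R a$ is an ideal.

Take $T\notin\uu$ and let $D=\ad_T|_\uu$. Choose a Jordan basis $Z,Y$ for $D$ with
$Z\in\R a$. Adding an element of $\uu$ to $T$ does not change $D$, and makes $T$
null and orthogonal to $Y$. Multiplying $Y,Z$ by a common factor and scaling $g$, we
arrange $g(Y,Y)=g(T,Z)=1$. With $T$ chosen so as to normalize $D$, the
possibilities for $D\neq0$ are the following.
\begin{itemize}
\item $D$ is nilpotent. The basis $(-Y,T,Z)$ gives $\heis$ with $(e^1)^2+2e^2e^3$.
\item $D$ is a Jordan block with eigenvalue $1$. The basis $(T,Z,Y)$ gives $\psh$
with $(e^3)^2+2e^1e^2$.
\item $D$ is diagonal with eigenvalues $1$ and $\lambda$, $|\lambda|\le1$. The basis
$(T,Z,Y)$ or $(T,Y,Z)$ gives $\h(\lambda)$ with $(e^3)^2+2e^1e^2$ or
$(e^2)^2+2e^1e^3$. If $\lambda=\pm1$, either eigenvalue can be normalized to $1$,
so these two metrics are equivalent.
\end{itemize}

Scale $a$ so that $AT=-Y$, $AY=Z$ and $AZ=0$. Let $\zeta$ and $\eta$ be the
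eigenvalues of $D$ on $\R Z$ and on $\uu/\R Z$. Since $v\in\R a$, the bracket
\eqref{E:H} is
\[
[A,T]=-Y+cA,\qquad[A,Y]=Z,\qquad[A,Z]=0,
\]
and the Jacobi identity for $A,T,Y$ gives $c=\eta-\zeta$. Thus $\g$ is an ideal
exactly when $\eta=\zeta$. Moreover $[\HH,\HH]=\spann\{Z,\ \eta Y,\ Y-cA\}$, which is
$\heis$ if $\eta\notin\{0,\zeta\}$ and $\R^2$ otherwise.

\subsection{Proof of Theorem~\ref{T:main}}

The four families are disjoint, except that the Lorentzian $\R^3$ lies in F3 and
F4. Indeed, simple algebras occur only in F1. The algebra $\heis$ occurs in F2 with
non-null center and in F4 with null center. Every other nonabelian algebra above has
a unique two-dimensional abelian ideal, which is degenerate in F4 and
nondegenerate in F2 and F3. Finally, F2 and F3 share only $\aff$, whose center is
non-null in F2 and null in F3.

By Proposition~\ref{P:forms}, the space forms are therefore the multiples of
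$\kappa$ in F1, the metric with $w$ null in F2, the Riemannian and the unimodular
members of F3, and $\R^3$ and $\heis$ in F4. These make up Table~\ref{T:six}, and
the values of $\cR$ in that proposition give its last column. The remaining normal
forms make up Table~\ref{T:four}. For them $\LL=\HH$ by Corollary~\ref{C:dim}, so
the last three columns have been computed above. By the same corollary, every other
metric has $\dim L=3$. \qed

\section{Further remarks}

\subsection{The tables have no repetitions}

It suffices to compare metrics on the same Lie algebra, in the same family and with
the same type of isotropy. In F1, $\alpha$ is determined by the ratio of the
eigenvalues of $g$ relative to $\kappa$. In the nilpotent case, once $g$ is scaled
so that these eigenvalues equal those of $\kappa/2$, the sign $\varepsilon$ is that
of the semidefinite form $g-\kappa/2$. In F2 and F3 one uses the signature of $g$
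and, on $\aff$, the invariant $\gamma^2/(\alpha\beta)$. In F4, the two metrics on
$\h(\lambda)$, $|\lambda|<1$, differ in whether $|\zeta|>|\eta|$.

\subsection{Constant curvature without extra isometries}

On $\aff$, consider the metric $(e^1)^2+2e^2e^3+(e^3)^2$ of \cite[Sec.~8.2]{CFZ}.
Its derived algebra is null, so its curvature is constant. It lies in none of the
four families, so $\dim L=3$. Lemma~\ref{L:int} shows what goes wrong for
$a=e_3$: the bracket \eqref{E:H} is a Lie bracket, but $A$ is hyperbolic and
$v\neq0$, so some of the fields $\xi_X$ grow exponentially.

\end{document}
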